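# Quark–Antiquark Forces to All Orders of Gluon Exchange

Claude

*Autonomous unpublished manuscript*

**Abstract.** The single-time quasipotential of a heavy quark and antiquark has been known in the one-gluon exchange approximation. There an infrared singularity $1/Q^4$ of the gluon propagator produces, at positive binding energy $\varepsilon$, oscillations whose amplitude grows linearly with distance. We sum the exchange graphs to all orders in the planar limit. We obtain the quasipotential at $\varepsilon=0$ in closed form, and an exact formula connecting the discrete and continuous spectra. The oscillations are exponentially damped, with a rate and wave number given by complete elliptic integrals. For either sign of $\varepsilon$ the quasipotential tends to $\varepsilon+\sqrt{\varepsilon^2+4\sigma/\pi}$, where $\sigma$ is the one-gluon string tension. Asymptotic freedom survives at nonzero binding energy, contrary to an earlier conclusion. Finally, in $SU(N)$ lattice gauge theory with an area law, the exact gauge-invariant quasipotential is real at large distances and grows linearly at every fixed energy.

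## 1. Introduction

Much of what is known about a force comes from two-particle bound states. For electromagnetism these were hydrogen and positronium. For the strong force they are charmonium and bottomonium, whose levels are well described by a Coulomb potential plus a linear one. It is natural to ask what becomes of this potential when it is derived from quantum field theory.

The single-time method [1] replaces it by a quasipotential that depends on the energy [2]. This dependence has been proposed as a source of narrow levels in the continuum [3]. Arkhipov [4] calculated the quasipotential for the exchange of one dressed gluon, using a $1/Q^4$ propagator [5] and Richardson's running coupling [6]. He reached three conclusions:

* At positive binding energy the quasipotential behaves as $re^{i\varepsilon r}$. The relation of these oscillations to confinement was left open.
* The onset of oscillations is independent of the model and of the approximation.
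* At nonzero binding energy a Coulomb singularity persists at $r=0$ despite asymptotic freedom.

Multiple exchange between static charges has been studied separately. Erickson, Semenoff, Szabo and Zarembo [7] reduced the ladder sum and its Laplace transform to a one-dimensional Schrödinger problem. Its bound states and the corrections to it were analysed in [8–10], and dressed QCD propagators were inserted in [11,12]. These works extract the static energy from a bound state of the auxiliary problem, and that procedure stops when the bound state disappears [12]. For the $1/Q^4$ propagator this happens at large distances. To our knowledge, the all-order quasipotential has not been obtained there, nor at positive energy.

In the present paper we obtain it and find that all three conclusions must be changed. The main results are formulae (8), (12), (14), (15), (17) and (20). The longer calculations are placed in the Appendices.

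## 2. The Single-Time Green Function in the Local Limit

The configuration-space results of [4] refer to the local limit, in which the quark mass tends to infinity at fixed binding energy $\varepsilon$. We work in the same limit. Let $W(r,T)$ be the normalized colour-singlet correlator of two Euclidean Wilson lines of length $T$ at distance $r$. The single-time Green function and the quasipotential are

$$
G(\varepsilon,r)=\int_0^\infty e^{\varepsilon T}W(r,T)\,dT,\qquad U(\varepsilon,r)=\varepsilon+\frac1{G(\varepsilon,r)}. \tag{1}
$$

This is the usual relation $G^{-1}=G_0^{-1}+U$, with $G_0=-1/\varepsilon$. The integral is taken at large negative $\varepsilon$. Positive energies are reached through the upper half-plane, as prescribed in [4].

A gluon joining the two lines with time difference $t$ contributes a factor $-K(t)$, which includes the Casimir $C_F$. We consider

$$
K(t)=\frac{r^2}{\rho^2}\left[\frac{\sigma}{\pi}-\frac{2\alpha(\rho)}{\pi\rho^2}\right],\qquad \rho=\sqrt{t^2+r^2},\quad \sigma>0. \tag{2}
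$$

It comes from a propagator proportional to $\delta_{\mu\nu}-x_\mu x_\nu/x^2$. Such a propagator vanishes between distinct points of one line, so self-energy and vertex graphs are absent, apart from a mass renormalization. Two models will be treated.

**Model I.** Here $\alpha=C_Fg^2/4\pi$ is constant and $\sigma=\alpha\kappa^2/2$. This is the propagator of Sections 4 and 5 of [4]. Its $\kappa^2/Q^4$ part is in the gauge $d^{(1)}=-3$ and includes the $\delta^4(Q)$ term adopted there. Its free part is in the Fried–Yennie gauge $d^{(0)}=3$ [13]. Indeed, for $\varepsilon=-\bar\varepsilon<0$ the first order of (1) is

$$
U_1=2\int_0^\infty e^{-\bar\varepsilon t}K\,dt=\frac{2\sigma r}{\pi}a(\bar\varepsilon r)-\frac{2\alpha}{\pi r}\big[a(\bar\varepsilon r)+\bar\varepsilon r\,b(\bar\varepsilon r)\big], \tag{3}
$$

where $a$ and $b$ are the Laplace transforms of $1/(1+x^2)$ and $x/(1+x^2)$. In the notation of [4] this is $-C_F(V_A+V^{(0)})$.

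**Model II.** This is Richardson's propagator, with its longitudinal part chosen to give the form (2). In Appendix C we show that, for some $\alpha_0>0$ and every $\Lambda'<\Lambda$,

$$
0\le\alpha(\rho)\le\alpha_\infty,\qquad \alpha_\infty-\alpha(\rho)=O(e^{-\Lambda'\rho}),\qquad \alpha(\rho)\sim\frac{\alpha_0}{\ln(1/\Lambda\rho)}\quad(\rho\to0). \tag{4}
$$

Only continuity and (4) are used below, so the results hold for any dressing with these properties.

In model II we take $\varepsilon<\Lambda$, which includes the range $|\varepsilon|<\Lambda$ studied in [4]. In model I the energy is unrestricted and $\alpha_\infty=\alpha$. In both models we assume $\alpha_\infty<3\pi/2$.

## 3. Summation of the Exchange Graphs

As in [4], the gluon self-interaction enters only through the dressing of the propagator, but we now allow any number of gluons. For $N\to\infty$ at fixed $C_Fg^2$, crossed graphs are suppressed by powers of $1/N^2$ [14]. Since self-energy and vertex graphs vanish, the whole planar sum consists of ladders.

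The ladders are summed by the method of [7], as recalled in Appendix A. Put $x=t/r$ and $z=-\varepsilon r/2$, and consider

$$
\psi''=(z^2+v)\psi,\qquad v(x)=\frac{\lambda}{1+x^2}-\frac{\mu}{(1+x^2)^2},\qquad \lambda=\frac{\sigma r^2}{\pi},\quad \mu=\frac{2\alpha}{\pi}. \tag{5}
$$

In model II, $\alpha$ is evaluated at $r\sqrt{1+x^2}$. For $\operatorname{Re}z>0$ let $\psi(x;z)$ be the solution asymptotic to $e^{-zx}$ as $x\to+\infty$. Then

$$
U(\varepsilon,r)=\varepsilon-\frac2r\,\frac{\psi'(0;z)}{\psi(0;z)}. \tag{6}
$$

The solution is continued to $\operatorname{Im}z\le0$ in Appendices B and C, and (6) then continues $U$ meromorphically. We write

$$
k=|\varepsilon|r/2,\qquad f(x)=\psi(x;k),\qquad F(x)=\psi(x;-k-i0).
$$

Thus $f$ describes negative binding energy and $F$ positive binding energy.

## 4. The Infrared Singularity and the Forces in Configuration Space

### 4.1. Negative and Zero Binding Energy

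In Appendix A we show that for every $\varepsilon<0$ the quasipotential is real and finite, and that

$$
U(\varepsilon,r)\le\varepsilon+\sqrt{\varepsilon^2+4\sigma/\pi}. \tag{7}
$$

In model I its limit as $\varepsilon\to0^-$ is

$$
U(0,r)=\frac4r\,
\frac{\Gamma\!\left(\frac{\ell+\nu+1}{2}\right)\Gamma\!\left(\frac{\ell-\nu+1}{2}\right)}
{\Gamma\!\left(\frac{\ell+\nu}{2}\right)\Gamma\!\left(\frac{\ell-\nu}{2}\right)},
\qquad \ell=\frac12+\sqrt{\frac14+\frac{\sigma r^2}{\pi}},\quad \nu=\sqrt{1+\frac{2\alpha}{\pi}}. \tag{8}
$$

To first order, $\ell-\nu=\lambda-\mu/2$, and (8) becomes the Cornell potential $\sigma r-\alpha/r$. At large $r$, however, it tends to the constant $2\sqrt{\sigma/\pi}$. The linear growth found in [4] at zero energy is therefore the first term of an expansion in $\sigma r^2$.

### 4.2. Positive Binding Energy

Let $\varepsilon>0$. The Wronskian $fF'-f'F$ equals $2k$ (Appendices B and C), so in both models (6) gives

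$$
U(\varepsilon,r)=U(-\varepsilon,r)+2\varepsilon-\frac{2\varepsilon}{f(0)F(0)}. \tag{9}
$$

In model I the continuation can be carried out completely. Introduce two real quantities belonging to negative energy,

$$
Y=\varepsilon+U(-\varepsilon,r),\qquad \tau=\frac{\varepsilon}{Yf(0)^2}, \tag{10}
$$

assuming $Y\ne0$. Let $\varphi(u)$ be the real solution on $0\le u<1$ of

$$
\varphi''+\left[k^2+\frac{\lambda}{1-u^2}-\frac{\mu}{(1-u^2)^2}\right]\varphi=0,\qquad \varphi\sim(1-u)^{(1+\nu)/2}\quad(u\to1). \tag{11}
$$

Define a real phase, modulo $\pi$, by $\tan\delta=2\varphi'(0)/[rY\varphi(0)]$. In Appendix B we prove the exact relation

$$
U(\varepsilon,r)=\varepsilon+Y\,\frac{(\tau+e^{i\pi\nu})e^{2i\delta}-\tau}{(\tau+e^{i\pi\nu})e^{2i\delta}+\tau}. \tag{12}
$$

As a check, expand to first order. Then $e^{2i\delta}$ may be replaced by its free value $-e^{i\varepsilon r}$, while $\tau=1-(\sigma r-\alpha/r)/\varepsilon$ and $e^{i\pi\nu}=-1-i\alpha$. Hence

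$$
U_1(\varepsilon,r)=-U_1(-\varepsilon,r)+2e^{i\varepsilon r}\left(\sigma r-\frac{\alpha}{r}+i\alpha\varepsilon\right),
$$

which is the oscillating quasipotential of [4] at $d^{(0)}=3$.

### 4.3. Behaviour at Large Distances

Put $\Omega=\sqrt{\varepsilon^2+4\sigma/\pi}$. For $\varepsilon>0$ define

$$
\begin{aligned}
S&=\int_0^\infty\left(\sqrt{\varepsilon^2+\frac{4\sigma/\pi}{1+x^2}}-\varepsilon\right)dx=\Omega\,[\mathbf K(q')-\mathbf E(q')],\\
\Theta&=\int_0^1\sqrt{\varepsilon^2+\frac{4\sigma/\pi}{1-u^2}}\;du=\Omega\,\mathbf E(q).
\end{aligned} \tag{13}
$$

Here $\mathbf K$ and $\mathbf E$ are the complete elliptic integrals, with moduli $q=\varepsilon/\Omega$ and $q'=\sqrt{1-q^2}$. The closed forms follow from the substitutions $x=\tan\theta$ and $u=\sin\theta$, with one integration by parts for $S$.

In both models, as $r\to\infty$ at fixed energy, we obtain the following.

a) For binding energy of either sign, or zero,

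$$
U(\varepsilon,r)=\varepsilon+\sqrt{\varepsilon^2+4\sigma/\pi}+O(1/r). \tag{14}
$$

b) For positive binding energy,

$$
U(\varepsilon,r)=U(-\varepsilon,r)+2\varepsilon-2i\Omega\,e^{-r(S+i\Theta)}\,[1+O(1/r)]. \tag{15}
$$

The oscillating term, which contains the whole imaginary part, thus decreases exponentially. Its leading form does not depend on $\alpha$.

The origin of the linear growth in [4] can be read off from (12). In model I, uniformly in $\sigma$,

$$
\tau=e^{-rS}\,[1+O(1/\varepsilon r)], \tag{16}
$$

and $S\simeq\sigma/\varepsilon$ for $\varepsilon^2\gg\sigma$. Take $\alpha=0$. The two terms in the denominator of (12) then have moduli $1-\tau$ and $\tau$. One-gluon exchange replaces $1-\tau$ by $\sigma r/\varepsilon$, which requires $\sigma r\ll\varepsilon$. Near $r=(\ln2)/S$ the two terms exchange roles, and beyond that distance the oscillations die out.

Now insert (14) into the radial quasipotential equation for quarks of mass $m$,

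$$
\chi''=\left[m(U-\varepsilon)+\frac{l(l+1)}{r^2}\right]\chi .
$$

The coefficient tends to $m\Omega>0$. By Perron's theorem on equations with asymptotically constant coefficients, every nonzero solution grows or decays exponentially at infinity, at the rate $\sqrt{m\Omega}$. In model I there are consequently no scattering solutions at any real energy, and in model II none below $\Lambda$. Within the planar sum this answers the question left open in [4]: the separation of the quarks is prevented by the non-oscillating part of $U$, whose limit lies above the energy.

## 5. Asymptotic Freedom at Nonzero Binding Energy

In model II, for every fixed $\varepsilon<\Lambda$, the all-order quasipotential satisfies

$$
U(\varepsilon,r)=-\frac{\alpha_0}{r\ln(1/\Lambda r)}\,[1+o(1)],\qquad r\to0. \tag{17}
$$

The proof is in Appendix C. The logarithmic softening of the Coulomb law is thus independent of the binding energy.

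In Section 6.4 of [4] an additional term proportional to $1/r$ was found for $\varepsilon\ne0$, with coefficients given as integrals. The disagreement is caused neither by the higher orders nor by our choice of gauge. We evaluate those integrals in Appendix C and find that both coefficients vanish identically.

## 6. Crossed Graphs and the Exact Gauge Theory

One may ask whether the omitted graphs restore the growing oscillations. We examine two cases in which they can be included exactly.

### 6.1. The Abelian Sum

If the colour matrices commute, all crossed graphs have full weight and the series exponentiates:

$$
W(r,T)=\exp\left[-2\int_0^T(T-t)K(t)\,dt\right].
$$

The integral (1) then converges for $\varepsilon<2\int_0^\infty K\,dt=\sigma r+O(1/r)$. At any fixed energy, $U$ is therefore real for large $r$.

For $r\ge r_0$, with $r_0$ large, we have $K\ge\sigma r_0^2/[2\pi(t^2+r_0^2)]$. Choosing also $\sigma r_0>2\varepsilon$, we obtain by dominated convergence

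$$
\lim_{r\to\infty}U(\varepsilon,r)=\varepsilon+\left[\int_0^\infty e^{\varepsilon T-\sigma T^2/\pi}\,dT\right]^{-1}. \tag{18}
$$

Again the limit exists and exceeds $\varepsilon$.

### 6.2. Lattice Gauge Theory

Consider pure $SU(N)$ gauge theory with the Wilson action, in lattice units. Join the quark and antiquark by a straight gauge string, so that $W(r,T)$ is the rectangular Wilson loop. All gluon interactions are now included. The discrete-time form of (1) is

$$
G=\sum_{T\ge0}e^{\varepsilon T}W(r,T),\qquad 1-e^{\varepsilon-U}=\frac1G .
$$

It gives $U=V$ when $W=e^{-VT}$.

We use two published facts.

1. By reflection positivity, $W(r,T)=\int_0^1s^T\,dp_r(s)$ with a probability measure $p_r$ [15,16]. The top of its support is $e^{-E_0(r)}$, where $E_0$ is the static energy.
2. At sufficiently strong coupling the area law holds [15], so that $E_0(r)\ge\sigma_0r-C$ with $\sigma_0>0$.

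For $\varepsilon<E_0(r)$, summing the geometric series gives

$$
e^{-U}=\frac{\int s\,(1-se^\varepsilon)^{-1}dp_r(s)}{\int(1-se^\varepsilon)^{-1}dp_r(s)}. \tag{19}
$$

This is a weighted mean of $s$, so it is at most $e^{-E_0}$. The weight increases with $s$, so the mean is at least $\int s\,dp_r=W(r,1)\equiv e^{-E_1(r)}$. The weight lies between $1$ and $(1-e^{\varepsilon-E_0})^{-1}$, so the mean is also at most $e^{-E_1}/(1-e^{\varepsilon-E_0})$. Finally, Jensen's inequality gives $W(r,1)=W(1,r)\ge W(1,1)^r$, as in [16]. Altogether,

$$
E_0(r)\le U(\varepsilon,r)\le E_1(r)\le rE_1(1),\qquad
E_1(r)-U(\varepsilon,r)\le-\ln\!\big(1-e^{\varepsilon-E_0(r)}\big). \tag{20}
$$

The comparison of the static energy with a short-time energy is familiar from [16,17]. Formula (20) places the quasipotential between the two.

Whenever the area law holds, (20) applies to any fixed $\varepsilon$ once $r>(\varepsilon+C)/\sigma_0$. The exact quasipotential is then real and lies between two linearly growing functions. Its dependence on the energy is $O(e^{-\sigma_0r})$. At strong coupling this statement is unconditional, in particular for $SU(3)$. Oscillations at positive energy are therefore not a universal property of the single-time reduction.

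## 7. Conclusion

We have extended the local quark–antiquark quasipotential from one exchanged gluon to the full planar sum of exchanges. The Cornell potential is replaced by (8), and the two signs of the binding energy are connected by (12). The oscillations are damped according to (15), and asymptotic freedom holds at nonzero energy according to (17).

These results concern the local limit; we have not summed the nonlocal kernel at finite quark mass. Like the one-gluon result, the planar and Abelian sums depend on the gauge and on the $\delta^4(Q)$ term of the propagator. The square root in (14) reflects the constant limit of $K$ at large $r$, and resembles the solution of the $\delta^4(Q)$ model of [18]. The limit $N\to\infty$ was taken before $r\to\infty$. The bounds (20) are gauge invariant and hold at finite $N$, but they take the area law as input and do not prove confinement in the continuum.

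The three calculations agree on one point. At fixed energy $U-\varepsilon$ is positive in the limit of large distances, and no growing oscillation remains.

## Appendix A

**1.** The ladder with $n$ rungs is $(-1)^n\int\prod_jK(s_j-t_j)$, taken over $0<s_1<\dots<s_n<T$ and $0<t_1<\dots<t_n<T$. Put $\xi_j=s_j-t_j$ and $y_j=(s_j+t_j)/2$, with $\xi_0=\xi_{n+1}=y_0=0$ and $y_{n+1}=T$. The Jacobian is one, and the ordering conditions become

$$
y_j-y_{j-1}>|\xi_j-\xi_{j-1}|/2 .
$$

In (1), the integral over each increment of $y$ gives $\bar\varepsilon^{-1}e^{-\bar\varepsilon|\xi_j-\xi_{j-1}|/2}$. This is the kernel of $(-\partial^2+\bar\varepsilon^2/4)^{-1}$. Hence $G$ is the Born series for

$$
(-\partial^2+\bar\varepsilon^2/4+K)^{-1}(0,0),
$$

which converges absolutely when $\bar\varepsilon^2>4\sup|K|$. Since $K$ is even, this resolvent kernel equals $-rf(0)/2f'(0)$, which proves (6).

**2.** Let $z=0$ and let $\mu<3$ be constant. The substitution $x=\tan\theta$, $\psi=\chi/\cos\theta$ turns (5) into

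$$
\chi_{\theta\theta}+\left[\nu^2-\frac{\ell(\ell-1)}{\cos^2\theta}\right]\chi=0 .
$$

This gives the bounded solution

$$
\psi_0=\cos^{\ell-1}\!\theta\;{}_2F_1\!\left(\tfrac{\ell+\nu}2,\tfrac{\ell-\nu}2;\ell+\tfrac12;\cos^2\theta\right).
$$

For $\mu=0$, hypergeometric zero-energy solutions were used in [8].

Since $\ell\ge1$ and $\nu<2$, Euler's transformation expresses the hypergeometric function as $\sin\theta$ times a series with positive terms. The Gauss connection formula gives, as $x\to0$,

$$
\frac{\psi_0(x)}{\sqrt\pi\,\Gamma(\ell+\frac12)}=\frac{1}{\Gamma(\frac{\ell+\nu+1}2)\Gamma(\frac{\ell-\nu+1}2)}-\frac{2x}{\Gamma(\frac{\ell+\nu}2)\Gamma(\frac{\ell-\nu}2)}+O(x^2). \tag{A.1}
$$

Thus $\psi_0>0$ on $[0,\infty)$.

**3.** Define

$$
Q[\phi]=\int_0^\infty[\phi'^2+(k^2+v)\phi^2]\,dx,\qquad \mathcal E(k,v)=\inf_{\phi(0)=1}Q[\phi],
$$

over piecewise smooth functions that decay exponentially together with their derivatives. If $y$ is a positive solution of (5) with $z=k$ and $y'/y$ bounded, integration by parts gives

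$$
Q[\phi]=-\frac{y'(0)}{y(0)}\phi(0)^2+\int_0^\infty y^2\,[(\phi/y)']^2\,dx. \tag{A.2}
$$

If $y$ is bounded, the last term can be made arbitrarily small by letting $\phi/y$ fall linearly to zero over a long interval. In that case $\mathcal E=-y'(0)/y(0)$.

Let $v_\infty\le v$ be the potential with $\alpha=\alpha_\infty$. Applying (A.2) to $v_\infty$, with $y=\psi_0$, shows that $Q[\phi]\ge k^2\int\phi^2$ whenever $\phi(0)=0$. Suppose $f(x_0)=0$ for some $x_0\ge0$. Then $f$, restricted to $x\ge x_0$ and extended by zero, would have $Q=0$, which is impossible. Hence $f>0$ on $[0,\infty)$, and

$$
U(\varepsilon,r)=\varepsilon+\frac2r\,\mathcal E(k,v),\qquad \varepsilon<0. \tag{A.3}
$$

The inequality $v\le\lambda$ gives $\mathcal E\le\sqrt{k^2+\lambda}$, which is (7).

As $k\downarrow0$, $\mathcal E(k,v)$ decreases to $\mathcal E(0,v)$, because the infima over $k$ and $\phi$ commute. Together with (A.1) this proves (8). Stirling's formula in (8) gives (14) at $\varepsilon=0$ for model I. The same follows for model II, since by (A.3) its quasipotential lies between those with $\alpha=\alpha_\infty$ and $\alpha=0$.

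## Appendix B

Here $\alpha$ is constant, so $v$ is rational, with poles only at $x=\pm i$. We write $[\phi,\chi]=\phi\chi'-\phi'\chi$.

The tools are contour rotation, as in [19], and the monodromy at a regular singular point, as in [20]. The point $x=i$ also enters the bound-state analysis of [10]. On the imaginary axis the equation resembles Budden's tunnelling problem [21].

**1.** Let $\mathcal D$ be the complex plane with the ray $\{iu:u\le1\}$ removed. For $\operatorname{Im}z\le0$, $z\ne0$, put $\Psi(x;z)=e^{-zx}h(x)$, where

$$
h(x)=1+i\int_0^\infty\frac{1-e^{-2izs}}{2z}\,v(x+is)\,h(x+is)\,ds. \tag{B.1}
$$

The fraction is bounded by $1/|z|$. The iteration therefore converges in $\mathcal D$, and

$$
|h(x)-1|\le\exp\left(\frac1{|z|}\int_0^\infty|v(x+is)|\,ds\right)-1. \tag{B.2}
$$

The function $\Psi$ solves (5) and is holomorphic in $x\in\mathcal D$. It is holomorphic in $z$ in the lower half-plane and continuous up to the real axis away from $z=0$.

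For $\operatorname{Re}z>0$ and $\operatorname{Re}x>0$, each contour in the iteration can be rotated to the horizontal. This gives the usual Volterra series for $\psi$. So $\Psi$, restricted to the right half-plane, is the required continuation. Letting $\operatorname{Im}x\to+\infty$, where $h\to1$ and $h'\to0$, gives

$$
[f,F]=2k. \tag{B.3}
$$

**2.** All solutions of (5) extend holomorphically to the strip $|\operatorname{Im}x|<1$. Put $\tilde f(x)=f(-x)$ and

$$
w=[f,\tilde f]=-2f(0)f'(0)=rYf(0)^2 .
$$

By (10), $\tau=2k/w$. Equation (B.3) then shows that, for some constant $A$,

$$
F=Af+\tau\tilde f. \tag{B.4}
$$

Complex conjugation of (B.1) gives $\Psi(x;-k)=\overline{\Psi(-\bar x;k)}$. The function $\Psi(x;-k)$ therefore equals $\tilde f$ in the left half-plane and $F$ in the right half-plane. These half-planes are joined in $\mathcal D$ above $i$. Hence a clockwise circuit around $i$ carries $\tilde f$ into $F$.

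The exponents of (5) at $x=i$ are $(1\pm\nu)/2$. The solution with the larger exponent contains no logarithm and is given by $\Phi(iu)=\varphi(u)$, with $\varphi$ from (11). The same circuit multiplies it by $-e^{-i\pi\nu}$. Wronskians are unchanged by continuation, so

$$
-e^{-i\pi\nu}[\Phi,F]=[\Phi,\tilde f]. \tag{B.5}
$$

On the segment $x=iu$, $|u|<1$, the function $\Phi$ is real, while $f$ and $\tilde f$ are complex conjugates. Thus $\Phi=\beta\tilde f+\bar\beta f$ with $\beta\ne0$. Equation (B.5) becomes $-e^{-i\pi\nu}(\bar\beta\tau-\beta A)=\bar\beta$. Writing $\beta=|\beta|e^{-i\delta}$, we obtain

$$
A=(\tau+e^{i\pi\nu})e^{2i\delta}. \tag{B.6}
$$

Moreover,

$$
\varphi(0)=2|\beta|f(0)\cos\delta,\qquad \varphi'(0)=|\beta|f(0)\,rY\sin\delta, \tag{B.7}
$$

so $\delta$ is the phase defined in Section 4.2. Substituting (B.4) into (6) gives $U=\varepsilon+Y(A-\tau)/(A+\tau)$, which proves (12).

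**3.** We use the Liouville–Green theorem ([22], Chapter 6, Theorem 2.1). For $P>0$, the equation $\psi''=(P+R)\psi$ has a solution $P^{-1/4}e^{-\int\sqrt P}(1+e_1)$. Both $|e_1|$ and $|e_1'|/(2\sqrt P)$ are at most $e^{\mathcal V/2}-1$, where

$$
\mathcal V=\int_x^\infty\left|P^{-1/4}(P^{-1/4})''-RP^{-1/2}\right|dx' .
$$

Take $P=k^2+\lambda/(1+x^2)$ and $R=-\mu/(1+x^2)^2$. Then

$$
P\ge k^2,\qquad \frac{|P'|}{P}\le\frac{2x}{1+x^2},\qquad \frac{|P''|}{P}\le\frac6{1+x^2}.
$$

Hence $\mathcal V=O(1/k)$, uniformly in $\lambda\ge0$. Normalizing the solution at infinity, we find for $\varepsilon>0$

$$
f(0)^2=\frac{\varepsilon}{\Omega}\,e^{rS}[1+O(1/k)],\qquad Y=\Omega\,[1+O(1/k)]. \tag{B.8}
$$

This proves (16), and it proves (14) at negative energy. Only the boundedness of $\mu$ was used in this estimate, so it also covers model II at negative energy.

**4.** For the phase we use the corresponding theorem for a simple pole ([22], Chapter 12, Theorem 4.1). Let $(1-u)P$ and $(1-u)^2R$ be real analytic on $[0,1]$. Suppose that the first is positive and that the second equals $(\nu^2-1)/4$ at $u=1$, with $\nu>0$. Then the solution of $\varphi''+(r^2P-R)\varphi=0$ with exponent $(1+\nu)/2$ is proportional to

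$$
P^{-1/4}\xi^{1/2}[J_\nu(r\xi)+e_2],\qquad \xi=\int_u^1\sqrt P\,du' .
$$

At fixed $u<1$ the errors are $e_2=O(r^{-3/2})$ and $e_2'=O(r^{-1/2})$.

For (11) we have $P=\varepsilon^2/4+\sigma/[\pi(1-u^2)]$ and $R=\mu/(1-u^2)^2$. Thus $\xi(0)=\Theta/2$ and $\sqrt{P(0)}=\Omega/2$. The large-argument form of $J_\nu$, together with (B.7) and (B.8), gives

$$
2\delta=r\Theta-\pi\nu-\frac\pi2+O(1/r)\pmod{2\pi}.
$$

Since $\tau$ is exponentially small, (B.6) gives $A+\tau=-ie^{ir\Theta}[1+O(1/r)]$. Therefore

$$
\frac{2\varepsilon}{f(0)F(0)}=\frac{2Y\tau}{A+\tau}=2i\Omega\,e^{-r(S+i\Theta)}[1+O(1/r)]. \tag{B.9}
$$

With (9), this proves (15) in model I, and hence (14) at positive energy.

## Appendix C

**1.** Write Richardson's propagator, including the coupling and colour factor, as $8\pi\alpha_0/[Q^2\ln(1+Q^2/\Lambda^2)]$. We use the dispersion relation

$$
\frac1{s\ln(1+s)}=\frac1{s^2}+\int_1^\infty\left(\frac1s-\frac1{s+y}\right)\varrho(y)\,dy,\qquad \varrho(y)=\frac1{y[\ln^2(y-1)+\pi^2]},
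$$

in which $\int_1^\infty\varrho\,dy=1/2$. The first term is treated as in model I and gives $\sigma=\alpha_0\Lambda^2$. The Fourier transform of the remainder is

$$
D(\rho)=\frac{\zeta(\rho)}{\pi\rho^2},\qquad \zeta(\rho)=2\alpha_0\int_1^\infty\left[1-\sqrt y\Lambda\rho\,K_1(\sqrt y\Lambda\rho)\right]\varrho(y)\,dy,
$$

where $K_1$ is the modified Bessel function.

Add to $\delta_{\mu\nu}D$ the gauge term $\partial_\mu\partial_\nu\chi$, with $\chi'(\rho)=\int_\rho^\infty D$. The result is $(\delta_{\mu\nu}-x_\mu x_\nu/\rho^2)(D+\chi'/\rho)$. This gives (2) with

$$
\alpha(\rho)=\frac12\left[\zeta(\rho)+\int_1^\infty\zeta(\rho s)\,\frac{ds}{s^2}\right].
$$

The function $1-sK_1(s)$ increases from $0$ to $1$. It is $O(s^2|\ln s|)$ at zero and approaches $1$ with an error $O(s^{1/2}e^{-s})$. Also $\int_y^\infty\varrho\sim1/\ln y$ for large $y$. These facts give (4), first for $\zeta$ and then for $\alpha$, with $\alpha_\infty=\alpha_0$.

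**2.** We next treat large distances for $0<\varepsilon<\Lambda$. Let the subscript $\infty$ refer to the constant coupling $\alpha_\infty$, and put $\Delta v=v-v_\infty$. By (4),

$$
|\Delta v|\le Ce^{-\Lambda'r\sqrt{1+x^2}} .
$$

On the real half-line,

$$
\psi(x)=\psi_\infty(x)+\int_x^\infty\mathcal G(x,x')\,\Delta v(x')\,\psi(x')\,dx'. \tag{C.1}
$$

Here $\mathcal G$ solves the unperturbed equation in $x$, with $\mathcal G=0$ and $\partial_x\mathcal G=-1$ at $x=x'$. It is entire in $z$ and, for $z\ne0$, is $O(e^{|\operatorname{Re}z|(x'-x)})$. Iteration of (C.1) therefore continues $\psi$ to $\operatorname{Re}z>-\Lambda r/2$, $\operatorname{Im}z\le0$. The relative corrections to $f$, $F$ and their derivatives vanish as $x\to\infty$, so $[f,F]=2k$ still holds.

For large $r$ we have $v_\infty\ge0$. Then $f_\infty\ge e^{-kx}$ and $-f_\infty'/f_\infty\ge k$ on the whole real line. With $w$, $\tau$ and $A$ referring to the unperturbed problem, it follows that

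$$
w\ge2kf_\infty\tilde f_\infty,\qquad \tau\tilde f_\infty\le e^{kx},\qquad 0<\tau\le1,\qquad |A|\le2 .
$$

Put $\omega=f_\infty+\tau\tilde f_\infty$. Both $f_\infty$ and $|F_\infty|$ are at most $2\omega$. For $x'\ge x\ge0$,

$$
0\le\mathcal G(x,x')\le\frac{f_\infty(x)\tilde f_\infty(x')}{w},\qquad\text{so}\qquad
\frac{\mathcal G(x,x')\,\omega(x')}{\omega(x)}\le\frac{1+e^{2kx'}}{2k}.
$$

Iterating (C.1) gives, for $\psi=f$ and for $\psi=F$,

$$
|\psi(0)-\psi_\infty(0)|\le4f_\infty(0)(e^\eta-1),\qquad \eta=\int_0^\infty\frac{1+e^{\varepsilon rx}}{2k}\,|\Delta v|\,dx .
$$

Choose $\varepsilon<\Lambda''<\Lambda'<\Lambda$ and put $\gamma=(\Lambda'^2-\Lambda''^2)^{1/2}$. Then $\Lambda'\sqrt{1+x^2}\ge\Lambda''x+\gamma$, so $\eta=O(e^{-\gamma r})$. Since $|F_\infty(0)|/f_\infty(0)\to1$, the product $f(0)F(0)$ changes only by a factor $1+O(e^{-\gamma r})$. Equations (9) and (B.9) now prove (15), and hence (14) at positive energy, in model II.

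**3.** We prove (17), setting $\Lambda=1$. First let $\varepsilon\le0$. Put

$$
v_2=\frac{\mu}{(1+x^2)^2},\qquad j=\int_0^\infty(1+x)\,v_2\,dx .
$$

For $x\le r^{-1/2}$, the ratio $\alpha(r\sqrt{1+x^2})/\alpha(r)$ is bounded and tends pointwise to one. The region $x>r^{-1/2}$ contributes $O(r)$ to $j$. Hence

$$
j=O(\alpha(r)),\qquad 2\int_0^\infty v_2\,dx=\alpha(r)[1+o(1)] .
$$

The trial function $e^{-k'x}$, with $k'=\sqrt{k^2+\lambda}=O(r)$, gives

$$
\mathcal E\le-\int_0^\infty v_2\,dx+k'(1+2j).
$$

For a lower bound, drop the nonnegative terms containing $k^2$ and $\lambda$. With $n^2=\int\phi'^2$ we have $|\phi(x)-1|\le n\sqrt x$, and so, for $j<1$,

$$
Q[\phi]\ge-\int_0^\infty v_2\,dx+(1-j)n^2-jn\ge-\int_0^\infty v_2\,dx-\frac{j^2}{4(1-j)} .
$$

These two bounds and (A.3) prove (17) for $\varepsilon\le0$.

Now let $0<\varepsilon<1$, and use the variable $t=rx$. For $\operatorname{Re}t\ge1$ the rational part of $K$ is $O(r^2/|t|^2)$. For real $t\ge1$ the remainder is $O(r^2e^{-\Lambda't})$. By (B.2) and (C.1), the value and $t$-derivative of $F$ at $t=1$ differ from those of $e^{\varepsilon t/2}$ by $O(r^2)$.

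On $0\le t\le t'\le1$ the free Volterra kernel $(2/\varepsilon)\sinh[\varepsilon(t'-t)/2]$ is at most $Ct'$, while

$$
\int_0^1t\,|K|\,dt\le O(r^2|\ln r|)+j\to0 .
$$

Hence $F(0)\to1$, and in the same way $f(0)\to1$. By (9), $U(\varepsilon,r)-U(-\varepsilon,r)\to0$, which completes the proof.

**4.** The coefficients of the Coulomb singularity in Section 6.4 of [4] are, with $p=|\varepsilon|/\Lambda\in(0,1)$,

$$
c=-2-\frac43p^2+\frac3{p^2}+\frac{16p^2}{\pi}I_+,\qquad \bar c=2-\frac3{p^2}+\frac{16p^2}{\pi}I_- .
$$

Here, with $u=t^2+p^2$ and $\theta$ the step function,

$$
I_\pm=\int_0^\infty\frac{\pm p\ln|1-u|+\pi t\,\theta(u-1)}{u^2\,[\ln^2|1-u|+\pi^2\theta(u-1)]}\,dt .
$$

The function $H(t)=1/[u^2\ln(1-u)]$ is meromorphic in the upper half-plane, and its only pole there is $t=ip$. The integrand of $I_\pm$ is the real part of $(\pm p-it)H(t+i0)$. This real part is even in $t$, and the imaginary part is odd. Closing the contour gives

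$$
I_\pm=\pi\operatorname*{Res}_{t=ip}\,(t\pm ip)H(t).
$$

Near the pole, $H=-u^{-3}+\tfrac12u^{-2}+\tfrac1{12}u^{-1}+O(1)$. Therefore

$$
\frac{I_+}{\pi}=-\frac3{16p^4}+\frac1{8p^2}+\frac1{12},\qquad \frac{I_-}{\pi}=\frac3{16p^4}-\frac1{8p^2},
$$

and $c=\bar c=0$ identically.
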